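\documentclass[twocolumn,aps,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}
\usepackage{slashed}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\pol}{\mathbf{e}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Exact Bosonic Supersymmetry in Cascade Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first KK level of Universal Extra Dimensions resembles supersymmetry, but spin correlations are known to separate the two with about $10^3$ ideal decay chains. We show that the resemblance can be exact. If each KK gauge boson has a degenerate spinless partner, a definite choice of local couplings reproduces every tree-level sfermion--gaugino cascade of a given supersymmetric model. This holds for all masses, chain lengths and spin states of the parents. We find necessary and sufficient conditions for the match. With gauge and Yukawa couplings alone the match fails only at second order in the mass splittings, and the standard benchmark needs more than $4.4\times10^6$ chains instead of 1047. For the minimal model we obtain the four-step KK gluon distribution in closed form. It contains a charge-blind signal of spin one which survives in the degenerate limit.
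\end{abstract}

\maketitle

\section{Introduction}

Missing energy accompanied by jets and leptons is the classic signal of supersymmetry, but it has other explanations. Cheng, Matchev and Schmaltz~\cite{CMS} showed that Minimal Universal Extra Dimensions (MUEDs)~\cite{ACD,CMS} provide one. The level 1 Kaluza-Klein (KK) modes decay in cascades much like those of superpartners, although their spins are those of the Standard Model (SM) particles. The LHC has since pushed $R^{-1}$ to about 1.7--1.9 TeV~\cite{Flores}. The question of how well a cascade determines spins applies to any future missing energy signal.

Later work found that the resemblance is imperfect. Correlations along the chain
\be
Q_1\to q\,Z_1,\quad Z_1\to \ell\,L_1,\quad L_1\to \ell\,\gamma_1
\label{chain}
\ee
differ from those of a squark decay~\cite{Barr,SW,DKM,WY}, and there are similar tests for gluinos~\cite{AEP}. Athanasiou, Lester, Smillie and Webber~\cite{ALSW} measured the difference by
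\be
N=\frac{\ln 1000}{\mathrm{KL}},
\label{N}
\ee
where KL is the Kullback-Leibler distance. This is the number of chains needed for odds of $1000:1$ with known masses and a perfect detector. For their MUEDs spectrum, the full distribution of (\ref{chain}) gives $N=1047$ and the dilepton mass alone gives $N=3361$. Burns, Kong, Matchev and Park~\cite{BKMP} allowed arbitrary chiral couplings. They found two pairs of spin assignments which can be indistinguishable, but neither pair contains the supersymmetric one.

Our main result is a model with KK spin assignments for which $N=\infty$. The mechanism is borrowed from heavy quark symmetry~\cite{IW,Falk,FP}. A vector and a scalar together have the spin content $\frac12\otimes\frac12$, while a KK fermion has $0\otimes\frac12$. The first factors are the spins of a gaugino and a sfermion. We choose couplings under which the second factor passes through the cascade untouched. Unlike in heavy quark physics, no expansion in the mass splittings is needed.

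Section II defines the model and computes its vertices. Section III proves the equivalence, shows that its conditions are necessary, and bounds $N$ when they are relaxed. Section IV returns to MUEDs, and Section V concludes. We work at tree level with narrow widths, and consider on-shell two-body steps which emit a massless SM fermion.

\section{Universal Extra Dimensions with spinless adjoints}

We start from the SM on the orbifold $S_1/Z_2$. At level 1 there is a Dirac fermion $F$ for each chiral SM fermion $f$, and a massive vector $V$ for each gauge boson. Boundary terms split their masses~\cite{CMSrad}, which we take as free parameters.

For each gauge group we add a real adjoint bulk scalar which is odd under the orbifold reflection. It has no zero mode, and KK parity allows it a bulk mass and bulk Yukawa couplings. We call its first mode $\Sigma$. Such spinless adjoints are familiar from six dimensions~\cite{DKMah}. We also allow dipole couplings, which arise from the boundary operator $\bar\Psi_L\sigma^{\mu\nu}F_{\mu\nu}\partial_5\Psi_R$ and its mirror image.

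The level 1 decays are then governed by
\be
{\cal L}=\bar f\lambda\Big(g\slashed V+\frac{\kappa}{2m}\sigma^{\mu\nu}V_{\mu\nu}+y\gamma_5\Sigma\Big)F+\mathrm{h.c.},
\label{LU}
\ee
where $m$ is the boson mass and $g,\kappa,y$ are real. The matrix $\lambda=\lambda_RP_R+\lambda_LP_L$ includes the group factors. MUEDs have $\kappa=y=0$ and chiral $\lambda$. We compare (\ref{LU}) with the most general coupling of a Majorana gaugino $\chi$ to a sfermion,
\be
{\cal L}_{\rm SUSY}=\bar f\lambda\,\chi\,\tilde F+\mathrm{h.c.}
\label{LS}
\ee
Charged bosons and charginos count as degenerate pairs of real and Majorana fields.

We evaluate the vertices in the Dirac representation, in the rest frame of the boson $B$, whose four-velocity is $v$. A boson state consists of a polarization vector $\pol$ and a scalar amplitude $s$, with $|\pol|^2+|s|^2=1$. The emitted SM fermion has energy $E$, direction $\bn$, helicity $h/2$ and spinor $u_f=\sqrt E\,(\phi,h\phi)$. The spin state of $F$ is a two-spinor $\xi$. We write $r=m_F/m$, $J=i\sigma_2$ and $\rho_\bn=(1+\bs\cdot\bn)/2$.

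Take first $\lambda=P_R$, so that $h=-1$. For $F\to fB$ the dipole term replaces $g$ by $g+\kappa\slashed v$ to the right of $\slashed e^*$. Define
\be
\psi=(1+\slashed v)(gP_L+\kappa P_R)\,u_F .
\ee
Using $mv=p_F-p_f$ and the Dirac equations,
\begin{align}
\bar u_fP_R\,\slashed e^*(g+\kappa\slashed v)\,u_F&=\bar u_fP_R\,\slashed e^*\psi,\nonumber\\
(gr+\kappa)\,\bar u_fP_R\gamma_5\,u_F&=\bar u_fP_R\gamma_5\,\psi .
\end{align}
In this frame $u_F=\sqrt{m/2}\,\big((1+r)\xi,\,(r-1)\bs\cdot\bn\,\xi\big)$. Hence $\psi=\sqrt{2m}\,(T_\bn\xi,0)$, where
\be
T_\bn=t_T\rho_\bn+t_L\rho_{-\bn},\quad t_T=g+\kappa r,\quad t_L=gr+\kappa .
\label{T}
\ee
For $B\to f\bar F$ we reverse the sign of $v$ and replace $u_F$ by $v_F=\sqrt{m/2}\,\big((r-1)\bs\cdot\bn\,J\xi^*,\,(1+r)J\xi^*\big)$. This gives $\psi=\sqrt{2m}\,(0,JT_{-\bn}^*\xi^*)$. The case $\lambda=P_L$ follows from $P_L\leftrightarrow P_R$. Dropping the factor $\lambda_{R,L}\sqrt{2mE}$, we obtain for either helicity
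\begin{align}
{\cal M}(F\to fB)&=-h\,\phi^\dagger\big(ys^*+\bs\cdot\pol^*\,T_\bu\big)\xi,\label{Mout}\\
{\cal M}(B\to f\bar F)&=\phi^\dagger\big(ysJ-\bs\cdot\pol\,JT_\bw^*\big)\xi^*,\label{Min}
\end{align}
with $\bu=-h\bn$ and $\bw=h\bn$.

Dropping the same factor, the supersymmetric vertices for a gaugino with two-spinor $\zeta$ are
\be
{\cal M}(\tilde F\to f\chi)=-h\,\phi^\dagger J\zeta^*,\quad
{\cal M}(\chi\to f\tilde F^*)=\phi^\dagger\zeta .
\label{MS}
\ee

These formulas also cover antiparticles. Written in terms of conjugate fields, the Hermitian conjugate of (\ref{LU}) contains the same bracket up to an overall sign. The reason is that $\gamma^\mu$ and $\sigma^{\mu\nu}$ are odd under charge conjugation, while $\gamma_5$ is odd under Dirac conjugation. The matrix $\lambda$ changes in the same way in (\ref{LU}) and (\ref{LS}).

\section{First KK level}

{\em The exact twin.}--- Fix any supersymmetric spectrum and any couplings (\ref{LS}). Give each $F$ the mass of the corresponding sfermion, and give both $V$ and $\Sigma$ the mass of the corresponding gaugino. At every vertex use the same $\lambda$, and set
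\be
g=\kappa=\frac{1}{\sqrt2\,(1+r)},\qquad y=\frac1{\sqrt2}.
\label{twin}
\ee
Then $t_T=t_L=y$, so $T$ is a multiple of the identity.

Collect the boson state into the matrix
\be
\Phi=(s-\bs\cdot\pol)/\sqrt2 .
\ee
Since $\tr\,\Phi^\dagger\Phi=|s|^2+|\pol|^2$, this is a unitary map onto $\mathbb C^2\otimes\mathbb C^2$. A basis of boson states is therefore given by products $\Phi=\zeta\,\zeta'^TJ^T$. For these,
\be
(s^*+\bs\cdot\pol^*)/\sqrt2=J\Phi^*J^T=-J\zeta^*\zeta'^\dagger ,
\ee
and Eqs.~(\ref{Mout}) and (\ref{Min}) become
\begin{align}
{\cal M}(F\to fB)&=-{\cal M}(\tilde F\to f\chi)\;(\zeta'^\dagger\xi),\nonumber\\
{\cal M}(B\to f\bar F)&={\cal M}(\chi\to f\tilde F^*)\;(\xi^\dagger\zeta').
\label{factor}
\end{align}
Each vertex is the supersymmetric one, multiplied by the transfer of a spectator spin from parent to daughter.

Summing the squares of (\ref{factor}) over final states shows that every partial width equals its supersymmetric value. In particular $V$ and $\Sigma$ have the width of the gaugino. Their propagators share a pole, so the four boson states propagate coherently.

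Now join the vertices into a chain. The spin of an intermediate $F$ is referred to two different boson frames, and the two bases differ by a Wigner rotation, which is unitary. The amplitude for a chain of any length is thus
\be
{\cal M}_{\rm chain}={\cal M}_{\rm chain}^{\rm SUSY}\otimes U,\qquad U\in U(2),
\label{main}
\ee
where $U$ depends on the momenta and acts on the spectator. The last partner escapes, so its spectator state is summed over, and $U$ cancels against $U^\dagger$.

Finally, let two parents be produced with given momenta and an arbitrary joint spin density matrix $\varrho$. Equation (\ref{main}) applies to each chain, which proves our main result:

\smallskip\noindent
{\em The branching ratios, lifetimes and joint distribution of all decay products equal those of superpartners produced with the same momenta and with density matrix $\tr_{\rm spectators}\,\varrho$.}
\smallskip

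For example, KK quarks decay exactly like scalars, however strongly they are polarized or entangled. Every supersymmetric density matrix is such a partial trace. The two models therefore predict the same set of event distributions when production is left free. No test which is valid for arbitrary production can separate them, whether it uses invariant masses, charge asymmetries, azimuthal angles~\cite{BMKR} or correlations between the two chains.

{\em Necessity.}--- Return to general couplings, and consider $F\to f_1B$, $B\to f_2F'$ with chiral vertices. Primes refer to the second vertex. Put $|\bu\rangle=J\phi_1^*$ and $|\bw\rangle=\phi_2$, which are spinors along $\bu$ and $\bw$, and let $c=\bu\cdot\bw$.

We sum the product of (\ref{Mout}) and (\ref{Min}) over boson states, using
\begin{gather}
(\sigma_i)_{\alpha\beta}(\sigma_i)_{\gamma\delta}=2\delta_{\alpha\delta}\delta_{\gamma\beta}-\delta_{\alpha\beta}\delta_{\gamma\delta},\nonumber\\
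\delta_{\alpha\beta}\delta_{\gamma\delta}-\delta_{\alpha\delta}\delta_{\gamma\beta}=J_{\alpha\gamma}J_{\beta\delta}.
\end{gather}
The amplitude is proportional to $\xi'^\dagger K\xi$, with
\begin{gather}
K=G_V\,T'_\bw K_+T_\bu+G_\Sigma\,yy'K_-,\nonumber\\
K_\pm=\langle\bw|\bu\rangle\pm|\bu\rangle\langle\bw| .
\label{K}
\end{gather}
Here $G_V$ and $G_\Sigma$ are the Breit-Wigner factors. Because $K_-|\bu\rangle=0$ and $\langle\bw|K_-=0$, we have $T'_\bw K_-T_\bu=t_Lt'_LK_-$.

The supersymmetric distribution is $1+c=2|\langle\bw|\bu\rangle|^2$. To match it for every spin state of $F$, the matrix $K^\dagger K$, integrated over the boson virtuality, must be a nonzero constant times $1+c$.

At $\bw=-\bu$ this requires $K=0$. There $K_+=-K_-\ne0$, so
\be
yy'\,G_\Sigma=t_Lt'_L\,G_V
\label{cond1}
\ee
at every virtuality. It follows that, at all angles,
\be
K=2G_V\langle\bw|\bu\rangle\,T'_\bw T_\bu .
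\label{Kcoh}
\ee
Hence $T'_\bw T_\bu$ must be a nonzero multiple of a unitary matrix. The limits $\bw\to\pm\bu$ give $|t_Tt_T'|=|t_Lt_L'|$ and $|t_Tt_L'|=|t_Lt_T'|$, with no factor vanishing. Therefore
\be
|t_T|=|t_L|,\qquad|t'_T|=|t'_L| .
\label{cond2}
\ee

Conversely, (\ref{cond1}) and (\ref{cond2}) give $K^\dagger K\propto1+c$, so these conditions are necessary and sufficient. Since $t_Lt_L'\neq0$, the first requires a scalar with the mass and width of the vector. Since $t_T^2-t_L^2=(g^2-\kappa^2)(1-r^2)$, the second requires $\kappa=\pm g$.

{\em Gauge and Yukawa couplings only.}--- A dipole as large as the gauge coupling is far above its loop estimate. We now set $\kappa=0$ and consider the chain (\ref{chain}), with each vector accompanied by a degenerate scalar. Let
\be
a=\frac{m_{Q_1}}{m_{Z_1}},\qquad b=\frac{m_{L_1}}{m_{Z_1}},\qquad r_3=\frac{m_{L_1}}{m_{\gamma_1}} .
\ee
We neglect electroweak breaking in the couplings and doublet masses. We also assume that, as for $Z_1$ in MUEDs, the intermediate bosons decay only to doublet leptons.

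Summing the square of (\ref{Mout}) over boson states, with $\sigma_i\rho\,\sigma_i=2-\rho$, gives the operator
\be
2t_T^2\,\rho_\bu+(t_L^2+y^2)\,\rho_{-\bu}
\label{effect}
\ee
acting on the spin of $F$. Equation (\ref{Min}) gives the same operator with $\bu\to\bw$. Its trace shows that the vector and scalar widths are in the ratio $(2t_T^2+t_L^2)/3:y^2$. At the three successive vertices we choose
\be
\frac yg=\frac{ab}{\sqrt{(2+b^2)/3}},\quad\sqrt{\frac{2+b^2}{3}},\quad\sqrt{2-r_3^2},
\label{yuk}
\ee
which is possible for $r_3^2\le2$.

The second choice makes the two widths equal, and the first then enforces (\ref{cond1}). The third makes (\ref{effect}) proportional to the identity, so that $L_1$ decays isotropically, like a slepton. All three ratios tend to 1 for a degenerate spectrum.

Invariant masses within a chain do not depend on its orientation, so we may take $Q_1$ to be unpolarized. From (\ref{Kcoh}),
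\begin{gather}
\tr K^\dagger K\propto(1+c)\,\tr(T_\bu^2T_\bw'^2)\propto(1+c)(1-\epsilon c),\nonumber\\
\epsilon=\frac{(a^2-1)(1-b^2)}{(a^2+1)(1+b^2)} .
\label{eps}
\end{gather}
The whole difference from supersymmetry is the factor $1-\epsilon c$, and $\epsilon$ is of second order in the splittings.

To bound $N$, consider normalized densities $p$ and $p(1+d)$ with $d\ge-\eta>-1$ and $\eta\ge0$. Taylor's theorem for $x\ln x$ and $-\ln x$ at $x=1$ shows that, in either direction,
\be
\mathrm{KL}\le\frac{\langle d^2\rangle_p}{2(1-\eta)^2}.
\label{KLb}
\ee
Here $p=(1+c)/2$, for which $c$ has mean $1/3$ and variance $2/9$. Thus $d=-\epsilon(c-\frac13)/(1-\frac\epsilon3)$ and $\eta=\frac23\epsilon/(1-\frac\epsilon3)$, which gives
\be
N\ge\frac{9(1-\epsilon)^2}{\epsilon^2}\,\ln1000 .
\label{Nb}
\ee
This assumes that the quark charge and the order of the leptons are known. Losing that information can only decrease KL.

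The benchmark of Ref.~\cite{ALSW} has
\be
(m_{Q_1},m_{Z_1},m_{L_1},m_{\gamma_1})=(956,851,824,800)\ \mathrm{GeV}.
\ee
The ratios (\ref{yuk}) are then $1.10$, $0.99$ and $0.97$, and $\epsilon=3.73\times10^{-3}$. We find
\be
N>4.4\times10^6,
\ee
more than four thousand times the MUEDs value of 1047.

{\em One singlet scalar.}--- Coherence requires $V$ and $\Sigma$ to be degenerate to within their width, which is a fine tuning. It can be avoided if the supersymmetric parameters are allowed to float. Keep only the scalar partner of $\gamma_1$, with the third coupling in (\ref{yuk}). This scalar is in the final state and does not interfere with $\gamma_1$, so in practice their masses need only be unresolved.

The $L_1$ decay is again isotropic. Equation (\ref{K}) with $yy'=0$ gives the known distribution~\cite{SW}, $1+Dc-\omega P_2(c)$, where $P_2$ is the Legendre polynomial and
\be
D=\frac{6}{(2+a^2)(2+b^2)},\qquad\omega=\frac D3(a^2-1)(1-b^2).
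\ee
Supersymmetry with mixed chiralities gives $1+Dc$. When the quark charge is unobserved, the same effect is obtained by replacing the quark fraction $f_q$ with $f_q'$, where $2f_q'-1=D(2f_q-1)$.

In (\ref{KLb}) we may now take $\eta=\omega/(1-D)$. Symmetrizing in $c$ gives $\langle d^2\rangle_p\le\omega^2/[5(1-D^2)]$. The benchmark has $D=0.626$ and $\omega=3.41\times10^{-3}$, so
\be
N>3.5\times10^6 .
\ee
In MUEDs the dilepton mass gives $N=3361$ whatever $f_q$ is. One invisible singlet raises this number by a factor of a thousand.

\section{KK gluon cascades in the minimal model}

Without the scalars, only $K_+$ remains in (\ref{K}). Its second term exchanges the spectator with the gaugino spin, which is why MUEDs can be told from supersymmetry. We use this form to extend the three-step distribution of Ref.~\cite{SW} to the chain which begins with $g_1\to\bar q\,Q_1$ and continues as in (\ref{chain}).

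{\em The full distribution.}--- Label the jets 0, 1 and the leptons 2, 3 in order of emission. The directions $\bn_1,\bn_2$ are measured in the $Z_1$ frame. The directions $\bn_0,\bn_3$ are measured in the $Q_1$ and $L_1$ frames, reached from it by pure boosts. Phase space is uniform in these four unit vectors. Since $h_0=-h_1$ and $h_3=-h_2$, we define
\be
(\bu',\bu)=-h_1(\bn_0,\bn_1),\qquad(\bw,\bw')=h_2(\bn_2,\bn_3).
\ee

By (\ref{effect}), the first step prepares $Q_1$ in the state $1+z_0\,\bs\cdot\bu'$. The last step analyzes $L_1$ with $1+z_3\,\bs\cdot\bw'$. Here $z_i=(2-r_i^2)/(2+r_i^2)$ and $r_0=m_{Q_1}/m_{g_1}$.

Set $g=1$ and write $Y=T_\bu(1+z_0\bs\cdot\bu')T_\bu=\alpha+\bs\cdot\bA$. With $\mu=\bu\cdot\bu'$,
\begin{align}
\alpha&=\tfrac12\big[1+a^2+(1-a^2)z_0\mu\big],\nonumber\\
\bA&=\tfrac12\big[1-a^2+(1+a^2)z_0\mu\big]\bu+az_0(\bu'-\mu\bu).
\end{align}
Define $X=\beta+\bs\cdot\bB$ in the same way from $(b,z_3,\bw,\bw')$. The distribution is $W=\tr(XK_+YK_+^\dagger)$, that is,
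\begin{align}
W={}&\tfrac12(1+c)\,\tr(XY)+2\,\mathrm{Re}\,\tr(X\rho_\bu\rho_\bw Y)\nonumber\\
&+\tr(X\rho_\bu)\,\tr(Y\rho_\bw).
\end{align}
Evaluating the traces, we obtain for arbitrary masses
\begin{align}
W={}&\alpha\beta(3+2c)+\beta\bA\cdot(\bu+2\bw)+\alpha\bB\cdot(2\bu+\bw)\nonumber\\
&+2(1+c)\,\bA\cdot\bB+2(\bA\cdot\bw)(\bB\cdot\bu)\nonumber\\
&-(\bA\cdot\bu)(\bB\cdot\bw).
\label{W}
\end{align}
Its phase space average is $(2+a^2)(2+b^2)/3$. Setting $z_0=0$ reproduces Eq.~(4.11) of Ref.~\cite{SW}.

{\em A test for spin one.}--- Let $c_{ij}=\bn_i\cdot\bn_j$, and let $S(\mathbf p,\mathbf q)$ be the symmetric traceless part of $\mathbf p\otimes\mathbf q$. Consider
\begin{align}
{\cal O}&=S(\bn_0,\bn_1):S(\bn_2,\bn_3)\nonumber\\
&=\tfrac12(c_{02}c_{13}+c_{03}c_{12})-\tfrac13c_{01}c_{23},
\end{align}
where the colon contracts both indices. No charges enter its definition.

Rotate the leptonic half of the chain relative to the hadronic half. The observable ${\cal O}$ transforms with angular momentum 2, while an intermediate particle of spin $j$ produces only angular momenta up to $2j$ in the rate. Hence $\langle{\cal O}\rangle=0$ whenever the middle particle has spin $\le\frac12$, for all masses, couplings and other spins.

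The angular momentum 2 part of (\ref{W}) is $4\,S(\bA,\bu):S(\bB,\bw)$. Averaging its product with ${\cal O}$ over the relative rotation gives a factor $\frac15$ times one contraction for each half. The hadronic one is
\begin{align}
\langle S(\bA,\bu):S(\bu',\bu)\rangle
&=\big\langle\tfrac12az_0(1-\mu^2)+\tfrac23\mu\,\bA\cdot\bu\big\rangle\nonumber\\
&=\tfrac19z_0(1+3a+a^2).
\end{align}
The leptonic one has the same form, so MUEDs predict
\be
\langle{\cal O}\rangle=\frac{4z_0z_3}{135}\,
\frac{(1+3a+a^2)(1+3b+b^2)}{(2+a^2)(2+b^2)} .
\label{O}
\ee

In the three-step chain, $\bA=\frac12(1-a^2)\bu$. Every direct sign of spin one in that chain's invariant masses therefore disappears as the spectrum becomes degenerate. In contrast, (\ref{O}) tends to $20/2187$. The phase space variance of ${\cal O}$ is $5/81$, so in this limit $1.9\times10^4$ ideal chains give an expected $5\sigma$ signal.

{\em The degenerate limit.}--- Let the splittings $\Delta_i$ become small with fixed ratios. All partners then share one velocity $v$, with $v\cdot p_i=\Delta_i$ and $c_{ij}=1-p_i\cdot p_j/(\Delta_i\Delta_j)$. Averaging (\ref{W}) over charges gives the normalized density $1+Z$, where
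\be
Z=\frac{c_{01}+c_{23}}9+\frac{2c_{03}c_{12}+2c_{02}c_{13}-c_{01}c_{23}}{27}.
\label{Z}
\ee

The corresponding gluino distribution is flat for all couplings. The sfermions make $\bn_0$ and $\bn_3$ isotropic, and the term linear in $c_{12}$ cancels between the two charge conjugate neutralino decays.

The order of emission need not be known in advance, because four visible momenta overconstrain the chain, as in Ref.~\cite{KNP}. Exchanging the jets, the leptons or both requires a unit vector $v'$ with
\be
v'\cdot p_i/\Delta_i=(x,\,1/x,\,x',\,1/x')_i ,
\ee
where $x$ and $x'$ are ratios of splittings or equal to 1. These four equations fix $v'^2$ as a rational function of the $\bn_i$. When the $\bn_i$ form a regular tetrahedron,
\be
v'^2=3-\tfrac12(\tau^2+\tau'^2-\tau\tau'),
\ee
with $\tau=x+1/x\ge2$ and likewise for $\tau'$. This is less than 1 unless $x=x'=1$. A wrong order is therefore excluded in almost every event, unless the exchanged splittings are equal. In that case (\ref{Z}) is unchanged by the exchange.

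Using $\langle n^kn^l\rangle=\delta^{kl}/3$ for each direction, we find
\be
\langle Z^2\rangle=\frac7{729},\qquad\langle Z^3\rangle=\frac6{59049}.
\ee
Since $(1+Z)\ln(1+Z)\ge Z+Z^2/2-Z^3/6$, it follows that
\be
\mathrm{KL}\ge\frac7{1458}-\frac1{59049},\qquad N<1450 .
\ee
The dilepton term $c_{23}/9$ alone gives $N\simeq3350$, close to the value in Ref.~\cite{ALSW}. A KK gluon chain thus carries about $7/3$ times as much information as the dilepton mass. Unlike the figure of 1047, this bound requires no assumption about the quark fraction or the supersymmetric couplings.

\section{Conclusions}

The similarity between level 1 KK cascades and supersymmetric ones can be made into an identity. With degenerate spinless adjoints and the couplings (\ref{twin}), the extra half unit of spin is a spectator, and the decays carry no trace of it. Any determination of superpartner spins from such cascades must therefore exclude degenerate states by assumption, or use information about production. In the minimal model the spectator does take part, and the KK gluon chain reveals the spin of $Z_1$ even for a degenerate spectrum.

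These results have limits. The exact twin is a tuned effective theory with large dipole couplings, although the two simpler models of Section III already require millions of chains. We have not treated massive SM fermions, the emission of SM bosons, three-body decays or radiative corrections. Our event counts refer to ideal conditions, and we have not revised the LHC mass reach.

The equivalence does not extend to production. Rates and production angles~\cite{KPSW,MRT}, together with the level 2 states emphasized in Ref.~\cite{CMS}, remain the way to tell the exact twin from supersymmetry.

\begin{thebibliography}{99}
\bibitem{CMS} H.-C. Cheng, K. T. Matchev and M. Schmaltz, Phys. Rev. D {\bf 66}, 056006 (2002) [hep-ph/0205314].
\bibitem{ACD} T. Appelquist, H.-C. Cheng and B. A. Dobrescu, Phys. Rev. D {\bf 64}, 035002 (2001).
\bibitem{Flores} M. M. Flores, J. S. Kim, K. Rolbiecki and R. Ruiz de Austri, arXiv:2110.00500.
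\bibitem{Barr} A. J. Barr, Phys. Lett. B {\bf 596}, 205 (2004).
\bibitem{SW} J. M. Smillie and B. R. Webber, JHEP {\bf 10}, 069 (2005) [hep-ph/0507170].
\bibitem{DKM} A. Datta, K. Kong and K. T. Matchev, Phys. Rev. D {\bf 72}, 096006 (2005).
\bibitem{WY} L.-T. Wang and I. Yavin, JHEP {\bf 04}, 032 (2007); arXiv:0802.2726.
\bibitem{AEP} A. Alves, O. Eboli and T. Plehn, Phys. Rev. D {\bf 74}, 095010 (2006).
\bibitem{ALSW} C. Athanasiou, C. G. Lester, J. M. Smillie and B. R. Webber, JHEP {\bf 08}, 055 (2006) [hep-ph/0605286], Tables 3, 4(b) and 8(b); addendum, hep-ph/0606212.
\bibitem{BKMP} M. Burns, K. Kong, K. T. Matchev and M. Park, JHEP {\bf 10}, 081 (2008) [arXiv:0808.2472].
\bibitem{IW} N. Isgur and M. B. Wise, Phys. Lett. B {\bf 232}, 113 (1989).
\bibitem{Falk} A. F. Falk, Nucl. Phys. B {\bf 378}, 79 (1992).
\bibitem{FP} A. F. Falk and M. E. Peskin, Phys. Rev. D {\bf 49}, 3320 (1994).
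\bibitem{CMSrad} H.-C. Cheng, K. T. Matchev and M. Schmaltz, Phys. Rev. D {\bf 66}, 036005 (2002).
\bibitem{DKMah} B. A. Dobrescu, K. Kong and R. Mahbubani, JHEP {\bf 07}, 006 (2007) [hep-ph/0703231].
\bibitem{BMKR} M. R. Buckley, H. Murayama, W. Klemm and V. Rentala, arXiv:0711.0364.
\bibitem{KNP} K. Kawagoe, M. M. Nojiri and G. Polesello, Phys. Rev. D {\bf 71}, 035008 (2005).
\bibitem{KPSW} G. L. Kane, A. A. Petrov, J. Shao and L.-T. Wang, arXiv:0805.1397.
\bibitem{MRT} G. Moortgat-Pick, K. Rolbiecki and J. Tattersall, Phys. Lett. B {\bf 699}, 158 (2011).
\end{thebibliography}

\end{document}
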